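\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{lm}[df]{Lemma}
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{co}[df]{Corollary}
\newtheorem{rem}[df]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Approximate correctors and strict sub-solutions\\
in stationary ergodic weak KAM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cell problem of a Hamilton-Jacobi equation in a stationary ergodic
medium. This problem may have no exact solution. We prove that for a convex
Hamiltonian it can always be solved up to an arbitrarily small uniform error, in
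every dimension and for every slope, by a stationary function. This answers a
question of Davini and Siconolfi. The result covers degenerate viscous equations.
Without convexity, it holds precisely when the equation homogenizes almost
surely. We also construct a smooth Hamiltonian in dimension two which has both an
exact corrector and an everywhere strict critical sub-solution. Hence a corrector
can exist although the Aubry set is empty, which answers a second question of the
same authors.
\end{abstract}

\section*{Introduction}

For a periodic Hamiltonian, homogenization (\cite{LPV}) and weak KAM theory (see
for instance \cite{FS}) both rest on the solutions of the cell problem, which are
called correctors. In the almost periodic case, Ishii (\cite{Is}) replaced them by
functions which solve the cell problem up to a small uniform error. In a
stationary ergodic medium, convex equations were homogenized by other means (see
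\cite{So}, \cite{RT} for first order equations, \cite{LS2}, \cite{KRV}, \cite{AT1}
for viscous ones and \cite{AS} for quasiconvex ones), and Lions and Souganidis
(\cite{LS1}) showed that correctors need not exist. Davini and Siconolfi then
developed a random weak KAM theory (\cite{DS1}, \cite{DS2}, \cite{DS3},
\cite{DS4}). At the end of \cite{DS3} they asked whether approximate correctors
always exist, and whether an exact corrector forces the Aubry set to be nonempty.
They had positive answers in dimension one, and in higher dimension at the lowest
energy level under additional assumptions. The closest later result we know of is
due to Cardaliaguet and Souganidis (\cite{CS}, compare \cite{DH} in first passage
percolation). It gives exact correctors on an enlarged probability space, for
slopes which are extreme points of sublevel sets of the effective Hamiltonian. To
our knowledge both questions have remained open, and we settle them here.

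\bigskip

The first section deals with approximate correctors. Let $(\tau_z)_{z\in\R^d}$ be
a jointly measurable, measure preserving and ergodic action on a probability space
$(\Omega,\PP)$. A random function $f$ is \emph{stationary} if
$f(x+z,\om)=f(x,\tau_z\om)$. We are given a Hamiltonian $H(x,p,\om)$ and a
$d\times d$ matrix $\sigma(x,\om)$. Both are stationary, measurable in $\om$ and
continuous in the other variables, and they satisfy:
\begin{enumerate}
\item\label{h1} \textbf{Uniform coercivity and continuity}: uniformly in
$(x,\om)$, $H$ tends to $+\infty$ with $|p|$, and is bounded and uniformly
continuous in $p$ on bounded sets;
\item\label{h2} \textbf{Control of the diffusion}: either $\sigma=0$, or there are
$\Lambda\geqslant1$ and $m>1$ such that $|\sigma|\leqslant\Lambda$, $\sigma$ is
$\Lambda$-Lipschitz in $x$, and
$$H\geqslant \Lambda^{-1}|p|^m-\Lambda,\qquad
|H(x,p,\om)-H(y,p,\om)|\leqslant\Lambda(1+|p|^m)|x-y|.$$
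\end{enumerate}
We put $A=\sigma\sigma^T$ and, for a slope $P\in\R^d$,
$$F_P[u]=-\tr\big(A(x,\om)D^2u\big)+H(x,P+Du,\om).$$
All equations and inequalities are understood in the viscosity sense. A random
function $u$ is \emph{admissible} if it is Lipschitz in $x$ uniformly in $\om$,
has stationary increments, and is almost surely sublinear at infinity. The
\emph{critical value} $c(P)$ is the infimum of the $a\in\R$ such that
$F_P[u]\leqslant a$ holds almost surely for some admissible $u$. A
\emph{corrector} is an admissible solution of $F_P[u]=c(P)$.

\begin{Th}\label{convex}
Assume that $H$ is convex in $p$, or that $\sigma=0$ and $H$ has convex sublevel
sets in $p$. For every $P\in\R^d$ and every $\delta>0$ there is an admissible
function $u$ such that, almost surely,
$$c(P)-\delta\leqslant F_P[u]\leqslant c(P)+\delta\quad\text{in }\R^d.$$
Moreover $u$ is stationary, and it is an exact corrector for $H+V$, where $V$ is a
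stationary Lipschitz potential with $|V|\leqslant\delta$.
\end{Th}

The name of approximate corrector is also often given to the bounded solution
$v_\lambda$ of the discounted equation $\lambda v_\lambda+F_P[v_\lambda]=0$. That
function does not answer the question. Its error $\lambda v_\lambda+c(P)$ is small
with high probability, but in general it is of order one on large atypical
regions, which occur somewhere in almost every realization.

Without convexity, homogenization can fail (\cite{Zi}, \cite{FeSo}). Its usual
formulation at the slope $P$ is condition (1) below, and it turns out to be the
only obstruction. We write $\theta(s)=\max(-1,\min(1,s))$.

\begin{Th}\label{general}
Let $P\in\R^d$ and $c\in\R$. With no convexity assumption, the following are
equivalent:
\begin{enumerate}
\item[(1)] almost surely, $\lambda v_\lambda(0,\om)\to-c$ as $\lambda\to0$;
\item[(2)] for every $\delta>0$ and almost every $\om$, there is a sublinear
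Lipschitz function $u$ with $c-\delta\leqslant F_P[u]\leqslant c+\delta$;
\item[(3)] for every $\delta>0$ there is a stationary admissible function $u$ such
that, almost surely,
\begin{equation}\label{sat}
\delta\,\theta(u)+F_P[u]=c\quad\text{in }\R^d.
\end{equation}
\end{enumerate}
When they hold, $c=c(P)$.
\end{Th}

The method has parallels in Zavidovique's paper \cite{Za} on discrete weak KAM theory,
itself inspired by \cite{FS}. Two devices are used there. The Ma\~n\'e potential
is obtained by pushing sub-solutions up as far as a constraint at one point
allows, and it solves the equation away from that point. Strict sub-solutions are
obtained by averaging a countable family of sub-solutions, namely the iterates of
one of them under the Lax-Oleinik semi-groups. Here the constraint is spread over
the whole space by the bounded term $\delta\theta(u)$, and we push up by a
monotone approximation. In the convex case this process has to stop, because
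otherwise averaging would give a uniformly strict critical sub-solution. In the
general case we stop it with one barrier at each dyadic scale. Nonlinear discount
terms are familiar on compact manifolds (see \cite{CCIZ}). What matters here is
that ours is bounded while $u$ is not.

\bigskip

The second section concerns the Aubry set. On a compact manifold this set is never
empty, so no critical sub-solution is strict everywhere. In a random medium it can
be empty, but one might expect that there is then no corrector. Averaging over
iterates as in \cite{Za}, we show that this is false.

\begin{Th}\label{example}
Let $d\geqslant2$, $\sigma=0$ and $P=0$. There is a stationary ergodic vector
field $X$, bounded with all its derivatives, such that
$H(x,p,\om)=|p|^2+X(x,\om)\cdot p$ has the following properties:
\begin{enumerate}
\item[(1)] the function $0$ is a corrector, and $c(0)=0>\inf_Q c(Q)$;
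\item[(2)] there is a smooth, bounded, stationary admissible function $w$ such
that almost surely $H(x,Dw,\om)<0$ for every $x$. In particular the Aubry set is
empty.
\end{enumerate}
There is also a Hamiltonian $|p|^2-V(x,\om)$, with $V$ bounded with all its
derivatives, whose Aubry set is empty and which has two smooth correctors with
nonconstant difference.
\end{Th}

\section{On approximate correctors}

Throughout this section $P$ is fixed. Replacing $H$ by $H(x,P+p,\om)$ only changes
the constants in conditions \ref{h1} and \ref{h2}, so we take $P=0$ and write $F$
for $F_P$. We set $C_0=\sup|H(x,0,\om)|$ and $\br{x}=(1+|x|^2)^{1/2}$, and $B_r$
is the closed ball of radius $r$ centered at $0$. The symbols $s^+$ and $s^-$
stand for $\max(s,0)$ and $\max(-s,0)$.

By condition \ref{h1} and the boundedness of $\sigma$, for each $K$ there is a
modulus $\varpi_K$ with the following property. If $u$ is $K$-Lipschitz and $\psi$
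is a $C^2$ function with $|D\psi|,|D^2\psi|\leqslant\e\leqslant1$, then
$F[u]\leqslant a$ implies $F[u+\psi]\leqslant a+\varpi_K(\e)$, and
$F[u]\geqslant b$ implies $F[u+\psi]\geqslant b-\varpi_K(\e)$. This applies in
particular to $\psi=\pm\e\br{x}$.

We need two standard facts on viscosity solutions. Their proofs are in the
appendix.

\begin{lm}\label{touch}
Let $u,v$ be Lipschitz and $a,b$ be continuous near $x_0$, with $F[u]\leqslant a$
and $F[v]\geqslant b$. If $u-v$ has a local maximum at $x_0$, then
$b(x_0)\leqslant a(x_0)$.
\end{lm}

\begin{pr}\label{exist}
There is a constant $K$ with the following property. Let $c\in\R$, and let
$G:\R\to\R$ be continuous, with $G(s)-\kappa s$ nondecreasing for some $\kappa>0$.
For every $\om$, the equation
$$G(u)+F[u]=c$$
has a unique bounded Lipschitz solution. This solution is $K$-Lipschitz,
measurable and stationary, and $|G(u)-c|\leqslant C_0$. Every bounded Lipschitz
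sub-solution lies below every bounded Lipschitz super-solution.
\end{pr}

From now on $K$ denotes this constant. The ergodic theorem enters in two ways.
First, a Lipschitz random function with stationary increments is almost surely
sublinear if $\EE[u(x)-u(0)]=0$ for all $x$ (see \cite{DS3}). The second use is
the next lemma.

\begin{lm}\label{holes}
Let $0<\eta<1$ and let $E$ be an event with $\PP(\Omega\setminus E)<(\eta/3)^d$.
Almost surely, for all large $r$, each $x\in B_{2r}$ is within distance $\eta r$
of a point $y$ such that $\tau_y\om\in E$. Consequently, a finite stationary
$K$-Lipschitz function is admissible.
\end{lm}

\begin{proof}
By the ergodic theorem, for large $r$ the set $\{y\in B_{3r},\ \tau_y\om\notin
E\}$ has smaller measure than a ball of radius $\eta r$. So it does not contain
the ball of that radius centered at $x$. For the last claim take
$E=\{|u(0)|\leqslant R\}$ with $R$ large. This gives $|u|\leqslant R+K\eta r$ on
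$B_{2r}$ for large $r$, and $\eta$ is arbitrary.
\end{proof}

\begin{lm}\label{onesided}
Fix $\om$, and let $w$ be Lipschitz and sublinear. If $F[w]\geqslant b$ for a
constant $b$, then $\limsup_{\lambda\to0}\lambda v_\lambda(0)\leqslant-b$. If
$F[w]\leqslant a$ for a constant $a$, then
$\liminf_{\lambda\to0}\lambda v_\lambda(0)\geqslant-a$.
\end{lm}

\begin{proof}
Let $L$ be a Lipschitz constant of $w$. The function $v_\lambda-w-\e\br{\cdot}$
has a maximum point $x$. Lemma \ref{touch} gives
$b-\varpi_L(\e)\leqslant-\lambda v_\lambda(x)$. We also have
$$v_\lambda(0)\leqslant v_\lambda(x)+w(0)+\e-\inf\big(w+\e\br{\cdot}\big),$$
and this infimum is finite. Multiply by $\lambda$, then let $\lambda$ and
afterwards $\e$ tend to $0$. The second statement is symmetric.
\end{proof}

Since $|\lambda v_\lambda|\leqslant C_0$ and $F[0]\leqslant C_0$, it follows that
$c(P)$ is finite. We can now introduce the functions on which both theorems rest.

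\begin{df}\rm
Let $c\in\R$ and $\delta>0$. For $\lambda,\mu\in\{1,\frac12,\frac13,\dots\}$, we
denote by $u_{\lambda,\mu}$ the bounded Lipschitz solution of
$$\delta\,\theta(u)+\lambda u^+-\mu u^-+F[u]=c .$$
\end{df}

These functions are stationary and $K$-Lipschitz by Proposition \ref{exist}.
Whatever $\lambda$ and $\mu$ are, they satisfy
\begin{equation}\label{room}
\begin{aligned}
F[u_{\lambda,\mu}]&\leqslant c-\delta&&\text{on }\{u_{\lambda,\mu}>1\},\\
F[u_{\lambda,\mu}]&\geqslant c+\delta&&\text{on }\{u_{\lambda,\mu}<-1\}.
\end{aligned}
\end{equation}

\begin{lm}\label{limit}
The function $u_{\lambda,\mu}$ is nonincreasing in $\lambda$ and nondecreasing in
$\mu$. Assume that almost surely
$$\inf_{\lambda,\mu}u_{\lambda,\mu}(0)>-\infty\qquad\text{and}\qquad
\sup_\lambda u_{\lambda,\mu}(0)<+\infty\quad\text{for every }\mu.$$
Then $u=\lim_{\mu\to0}\lim_{\lambda\to0}u_{\lambda,\mu}$ is a stationary,
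$K$-Lipschitz, admissible solution of \eqref{sat}.
\end{lm}

\begin{proof}
The term $\lambda s^+-\mu s^-$ is nondecreasing in $\lambda$ and nonincreasing in
$\mu$, so the first claim follows from comparison. As all the functions are
$K$-Lipschitz, the event on which the two bounds hold is invariant. On this event
both monotone limits are finite and locally uniform. By stability of viscosity
solutions, $U_\mu=\lim_{\lambda\to 0} u_{\lambda,\mu}$ solves
$\delta\theta(U_\mu)-\mu U_\mu^-+F[U_\mu]=c$, and then $u$ solves \eqref{sat}. We
put $u=0$ outside this event. Measurability and stationarity pass to the limit,
and Lemma \ref{holes} shows that $u$ is admissible.
\end{proof}

It remains to obtain the two bounds. In the convex case we will average
sub-solutions, which the following well known lemma allows.

\begin{lm}\label{average}
Under the assumptions of Theorem \ref{convex}, let $a\in\R$. A finite convex
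combination of Lipschitz functions satisfying $F[u]\leqslant a$ on an open set
satisfies the same inequality there.
\end{lm}

\begin{proof}
In both cases the map $(p,M)\mapsto-\tr(AM)+H(x,p,\om)$ has convex sublevel sets.
It is enough to treat $w=su_1+(1-s)u_2$ with $0<s<1$. Suppose that $\varphi$ is
$C^2$, that $w-\varphi$ has a local maximum at $x_0$, and that
$F[\varphi]\geqslant a+\eta$ near $x_0$ for some $\eta>0$. Set
$v=(\varphi-su_1)/(1-s)$.

Let $\chi$ be a $C^2$ function such that $v-\chi$ has a local minimum at a point
$x$ near $x_0$, and define $\chi_1$ by $\varphi=s\chi_1+(1-s)\chi$. Then
$u_1-\chi_1$ has a local maximum at $x$, so $F[\chi_1](x)\leqslant a$. As
$F[\varphi]\leqslant\max(F[\chi_1],F[\chi])$, we get $F[\chi](x)\geqslant a+\eta$.
Thus $F[v]\geqslant a+\eta$ near $x_0$. But $u_2-v=(w-\varphi)/(1-s)$ has a local
maximum at $x_0$, which contradicts Lemma \ref{touch}.
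\end{proof}

The next statement contains Theorem \ref{convex}, with $V=\delta\theta(u)$. Passing
to a weak limit of stationary gradients, as we do in its proof, is an argument of
Lions and Souganidis (\cite{LS3}), who applied it to $v_\lambda$.

\begin{Th}\label{cconvex}
Under the assumptions of Theorem \ref{convex}, equation \eqref{sat} with $c=c(P)$
has a stationary $K$-Lipschitz admissible solution for every $\delta>0$.
\end{Th}

\begin{proof}
We check the hypotheses of Lemma \ref{limit}, starting with the lower bound. By
definition of $c$ there is an admissible $w$ with $F[w]\leqslant c+\delta/2$.
Choose $\e>0$ so small that $\underline w=w-\e\br{\cdot}$ satisfies
$F[\underline w]\leqslant c+3\delta/4$. Almost surely $\underline w$ tends to
$-\infty$ at infinity, so $\underline w-u_{\lambda,\mu}$ has a maximum point $x$.
By \eqref{room} and Lemma \ref{touch}, $u_{\lambda,\mu}(x)\geqslant-1$. Hence
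$$u_{\lambda,\mu}(0)\geqslant \underline w(0)-\sup\underline w-1,$$
and the right hand side does not depend on $\lambda$ or $\mu$.

For the upper bound, fix $\mu$ and write $u_j=u_{1/j,\mu}$. The event
$\{u_j(0)\to+\infty\}$ is invariant, so its probability is $0$ or $1$. Assume that
it is $1$. The functions $z_j=u_j-u_j(0)$ are $K$-Lipschitz and have stationary
increments. Since $u_j$ is bounded and stationary, $\EE z_j(x)=0$ for all $x$.

The sequence $(z_j)$ is bounded in
$L^2(\Omega\times\R^d,\PP\otimes e^{-|x|}dx)$. By Mazur's lemma there are finite
convex combinations $\bar z_n$ of the $z_j$, $j\geqslant n$, which converge in
this space. After an extraction they converge in $L^2(e^{-|x|}dx)$ for almost
every $\om$, and then locally uniformly because they are $K$-Lipschitz. The limit
$z$ is $K$-Lipschitz, has stationary increments, and satisfies $\EE z(x)=0$. It is
therefore admissible.

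Now fix $R>0$ and a typical $\om$. For all large $j$ we have $u_j>1$ on $B_R$, so
$F[z_j]\leqslant c-\delta$ inside $B_R$ by \eqref{room}. By Lemma \ref{average}
the same inequality holds for $\bar z_n$ when $n$ is large, and by stability it
holds for $z$. Thus $F[z]\leqslant c-\delta$ in $\R^d$ almost surely. This
contradicts the definition of $c(P)$.
\end{proof}

\begin{rem}\rm
No homogenization theorem was used. Together with Lemma \ref{onesided}, Theorem
\ref{cconvex} gives another proof of the known almost sure convergence
$\lambda v_\lambda(0)\to-c(P)$ (\cite{AS}, \cite{AT1}), without the subadditive
ergodic theorem.
\end{rem}

We now drop convexity. Put $r_k=2^k$ and $w_k=v_{1/r_k}+c\,r_k$. Then $w_k$ is
stationary and $K$-Lipschitz, and
\begin{equation}\label{wk}
F[w_k]=c-w_k/r_k .
\end{equation}
The following lemma is standard in this field (see \cite{AS}).

\begin{lm}\label{balls}
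If $w_k(0)/r_k\to0$ almost surely, then $\sup_{B_{2r_k}}|w_k|/r_k\to0$ almost
surely.
\end{lm}

\begin{proof}
Let $0<\eta<1$. By Egorov's theorem there is an event $E$, as in Lemma
\ref{holes}, on which $|w_k(0)|\leqslant\eta r_k$ for all $k$ beyond some
deterministic rank. That lemma and stationarity give, almost surely,
$|w_k|\leqslant(1+K)\eta r_k$ on $B_{2r_k}$ for large $k$.
\end{proof}

Each $w_k$ solves the cell problem approximately, but only on one ball. After
bending these functions slightly, we can pass from each ball to the next one.

\begin{pr}\label{barrier}
If $w_k(0)/r_k\to0$ almost surely, then
$\sup_{\lambda,\mu}|u_{\lambda,\mu}(0)|<+\infty$ almost surely.
\end{pr}

\begin{proof}
Choose $0<\e\leqslant1/4$ with $\varpi_K(4\e)\leqslant\delta/3$, and set
$$\psi_k(x)=\e\Big(r_k+\frac{|x|^2}{r_k}\Big),\qquad b_k=w_k+\psi_k .$$
On $B_{2r_k}$ the first two derivatives of $\psi_k$ are bounded by $4\e$. By Lemma
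\ref{balls}, for almost every $\om$ there is $k_0$ such that, for
$k\geqslant k_0$, we have $\e r_k\geqslant2$ and
$|w_k|\leqslant\frac13\min(\e,\delta)r_k$ on $B_{2r_k}$. For these $k$:
\begin{enumerate}
\item[(i)] $b_k\geqslant\frac23\e r_k>1$ on $B_{2r_k}$;
\item[(ii)] $F[b_k]\geqslant c-\frac23\delta$ inside $B_{2r_k}$, by \eqref{wk};
\item[(iii)] $b_{k+1}\leqslant(4+\frac23)\e r_k=(5-\frac13)\e r_k\leqslant b_k$ on
$\partial B_{2r_k}$.
\end{enumerate}
Let $u=u_{\lambda,\mu}$ and $m_k=\max_{B_{2r_k}}(u-b_k)$. Suppose that $m_k>0$ for
some $k\geqslant k_0$, and let $x$ be a point where the maximum is reached. By (i)
we have $u(x)>1$, so $F[u]\leqslant c-\delta$ near $x$. By (ii) and Lemma
\ref{touch}, $x$ is not an interior point of the ball. Then (iii) gives
$$m_{k+1}\geqslant u(x)-b_{k+1}(x)\geqslant m_k>0 .$$
By induction $m_l>0$ for all $l\geqslant k$. This is impossible by (i), because
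$u$ is bounded. Hence $u\leqslant b_k$ on $B_{2r_k}$ for every $k\geqslant k_0$.

The same argument, with the second line of \eqref{room}, gives
$u\geqslant w_k-\psi_k$ on $B_{2r_k}$. In particular
$|u(0)|\leqslant2\e r_{k_0}$, and $k_0$ does not depend on $\lambda$ or $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Condition (1) implies (3) by Proposition \ref{barrier} and Lemma \ref{limit}.
Condition (3) implies (2) because $|\theta|\leqslant1$, and (2) implies (1) by
Lemma \ref{onesided}. When they hold, (3) gives $c(P)\leqslant c$, while (1) and
Lemma \ref{onesided} give $c(P)\geqslant c$.
\end{proof}

The theorem applies whenever almost sure homogenization is known, for instance to
nonconvex equations on the line (\cite{ATY}). With Lemma \ref{onesided}, it also
gives the two variational formulas of the periodic theory.

\begin{co}
If the conditions of Theorem \ref{general} hold, then
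\begin{align*}
c(P)&=\inf\{a\in\R,\ F_P[u]\leqslant a\text{ a.s. for some stationary admissible }u\}\\
&=\sup\{b\in\R,\ F_P[u]\geqslant b\text{ a.s. for some stationary admissible }u\}.
\end{align*}
\end{co}

Here is a consequence for linear operators. It shows that the generalized
principal eigenvalues defined by positive sub-solutions and by positive
super-solutions of subexponential behavior coincide. In dimension one this is due
to Berestycki and Nadin (\cite{BN}).

\begin{co}
Let $\mathcal L=\tr(AD^2)+\beta\cdot D+q$ be uniformly elliptic, with stationary
coefficients which are bounded and Lipschitz uniformly in $\om$. For every $P$
there is a constant $c$ such that, for every $\delta>0$, some stationary positive
$C^2$ function $\phi$, with $\log\phi$ Lipschitz and sublinear, satisfies almost
surely
$$\big|e^{P\cdot x}\mathcal L(e^{-P\cdot x}\phi)-c\,\phi\big|\leqslant\delta\phi .$$
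\end{co}

\begin{proof}
Apply Theorem \ref{cconvex} to $H=Ap\cdot p-\beta\cdot p+q$ and $\sigma=A^{1/2}$.
The solution $u$ is $C^2$ by elliptic regularity, and $\phi=e^{-u}$ satisfies
$e^{P\cdot x}\mathcal L(e^{-P\cdot x}\phi)=F_P[u]\phi$.
\end{proof}

We end this section with the fully nonlinear equations of Caffarelli, Souganidis
and Wang (\cite{CSW}), where the scaling is quadratic. Let $\mathcal G(M,x,\om)$
be stationary and uniformly elliptic, with the sign convention of $-\tr M$. Assume
that $\mathcal G(0,x,\om)$ is bounded and that
$$|\mathcal G(M,x,\om)-\mathcal G(M,y,\om)|\leqslant\Lambda(1+|M|)|x-y|.$$
By \cite{CSW}, for each $M$ there is a constant $\overline{\mathcal G}(M)$ such
that the solution of $\mathcal G(M+D^2w,x,\om)=\overline{\mathcal G}(M)$ in $B_r$
which vanishes on $\partial B_r$ satisfies $\sup|w|=o(r^2)$ almost surely.

\begin{Th}
For every $M$ and every $\delta>0$ there is a stationary continuous function $u$
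such that, almost surely, $u(x)=o(|x|^2)$ and
$$\delta\,\theta(u)+\mathcal G(M+D^2u,x,\om)=\overline{\mathcal G}(M)
\quad\text{in }\R^d.$$
\end{Th}

\begin{proof}
Put $F[u]=\mathcal G(M+D^2u,x,\om)$ and $c=\overline{\mathcal G}(M)$. For this
operator, Lemma \ref{touch} and Proposition \ref{exist} hold with continuous
functions in place of Lipschitz ones (\cite{IL}). The Lipschitz bound is replaced
by the interior H\"older estimate of Krylov and Safonov. So the $u_{\lambda,\mu}$
are defined, stationary and monotone in the parameters, they satisfy \eqref{room},
and $F[u_{\lambda,\mu}]$ is uniformly bounded.

Let $w_k$ now be the solution of the above Dirichlet problem in $B_{2r_k}$, and
let $\psi_k=\e(r_k^2+|x|^4/r_k^2)$. We have $|D^2\psi_k|\leqslant48\e$ on
$B_{2r_k}$, and $\psi_k-\psi_{k+1}=9\e r_k^2$ on $\partial B_{2r_k}$. Take $\e$
small, then $k_0(\e,\om)$ so large that $|w_k|\leqslant\e r_k^2/2$ and
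$\e r_k^2>2$ for $k\geqslant k_0$. Then $b_k=w_k+\psi_k$ satisfies
$b_k\geqslant\e r_k^2/2>1$, property (ii), and $b_{k+1}\leqslant b_k$ on
$\partial B_{2r_k}$. The argument of Proposition \ref{barrier} gives
$$|u_{\lambda,\mu}|\leqslant18\e r_k^2\quad\text{on }B_{2r_k},\qquad k\geqslant k_0 .$$
The family is therefore almost surely locally bounded, hence locally
equi-continuous, and the limits of Lemma \ref{limit} provide a stationary
solution. It is subquadratic because $\e$ can be taken arbitrarily small.
\end{proof}

\section{Towards a corrector with no Aubry set}

In this section $\sigma=0$, $P=0$, and the Hamiltonians are smooth and quadratic in
$p$. The random Aubry set of \cite{DS3} and \cite{DS4} is the obstruction to the
strictness of admissible critical sub-solutions, as in the compact case. We only
use the elementary half of this fact: the Aubry set is empty as soon as a smooth
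admissible function $w$ satisfies $H(x,Dw,\om)<c(0)$ everywhere. Indeed, by the
Fenchel inequality such a $w$ calibrates no curve. Moreover it cannot touch a
corrector from below, so the Lax formula applied to its trace on a nonempty set
never gives a corrector.

We look for a flow in the plane all of whose orbits are transient, in a strong
enough sense to admit a bounded strict Lyapunov function. It will follow a system
of coalescing random walks. Points of the plane are written $x=(t,y)$.

\begin{df}\rm
A \emph{site} is a point of the lattice
$\mathbb L=\{(n,j)\in\Z^2,\ n+j\text{ even}\}$. Let $\xi(n,j)$ be independent
uniform signs indexed by the sites. A \emph{walk} is a sequence of sites
$(n,j_n)$, $n\geqslant n_0$, such that $j_{n+1}=j_n+\xi(n,j_n)$.
\end{df}

The next two properties are classical (see \cite{Ar}).

\begin{lm}\label{walks}
Almost surely, any two walks starting at the same time meet, and each site is
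reached by walks from only finitely many sites.
\end{lm}

\begin{proof}
Until two walks meet, half their difference moves by $-1$, $0$ or $1$ with
probabilities $\frac14,\frac12,\frac14$. So it reaches $0$ almost surely.

Fix a site $(n,j)$ and let $N_k$ be the number of sites at time $n-k$ whose walk
reaches it. These sites are consecutive, since walks do not cross. If
$N_k\geqslant1$, exactly $N_k+1$ sites at time $n-k-1$ are adjacent to them. The
$N_k-1$ inner ones are counted in $N_{k+1}$, and each of the two outer ones is
counted with probability $\frac12$, independently of each other and of the signs
at later times. So $N_k$ also moves by $-1$, $0$ or $1$ with probabilities
$\frac14,\frac12,\frac14$ until it vanishes, which it does almost surely.
\end{proof}

Let $I_j=[j-\frac14,j+\frac14]$ and $J_j=[j-\frac34,j+\frac34]$. For each $n$ we
define an increasing diffeomorphism $\varphi_n$ of $\R$. If $(n,j)$ is a site, we
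put
$$\varphi_n(y)=j+\tfrac78\,\xi(n,j)+\tfrac18(y-j)\qquad\text{for }y\in J_j .$$
Then $\varphi_n(j+\frac34)\leqslant j+\frac{31}{32}$ and
$\varphi_n(j+\frac54)\geqslant j+\frac{33}{32}$. We can therefore fill the gap
between $J_j$ and $J_{j+2}$ smoothly and with positive derivative. We do so with a
translate of one of four fixed profiles, chosen according to $\xi(n,j)$ and
$\xi(n,j+2)$. Since $\frac18+\frac3{32}<\frac14$, we have
\begin{equation}\label{trap}
\varphi_n(J_j)\subset I_{j+\xi(n,j)} .
\end{equation}

\begin{df}\rm
Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. We
denote by $X$ the vector field with first component $1$ whose orbits in the strip
$n\leqslant t\leqslant n+1$ are the curves
$$t\longmapsto\Big(t,\ \big(1-\chi(t-n)\big)y+\chi(t-n)\varphi_n(y)\Big),
\qquad y\in\R .$$
\end{df}

For fixed $t$, the second coordinate above is a diffeomorphism in $y$ whose
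derivative is bounded below. Only finitely many local profiles occur, and
$X=(1,0)$ near integer times. Hence $X$ is well defined and smooth, and it is
bounded with all its derivatives by deterministic constants.

Let $\zeta:\R\to[0,1]$ be smooth and $2$-periodic, equal to $1$ on $I_0$ and to
$0$ on $I_1$. Let $y_n(x)$ be the height at time $n$ of the orbit through $x$, and
set
$$f_n(x)=\zeta\big(y_n(x)-n\big).$$
Each $f_n$ is constant along the orbits. Its derivatives of order $k$ are bounded
by $C_ke^{C_k|t-n|}$, by the usual estimates on the flow of $X$.

\begin{lm}\label{jump}
Almost surely, for every $x\in\R^2$ there is an integer $n_*=n_*(x)$ such that
$f_n(x)=0$ for $n<n_*$ and $f_n(x)=1$ for $n>n_*$.
\end{lm}

\begin{proof}
If $f_n(x)>0$, then $y_n(x)\in J_j$ for some site $(n,j)$. By \eqref{trap}, the
orbit then passes at each later integer time through the interval $I$ centered on
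the walk issued from $(n,j)$. In particular $f_l(x)=1$ for all $l>n$. So it is
enough to show that $f_n(x)$ is positive for some $n$, but not for all $n$.

If it were positive for all $n$, some site would be reached from infinitely many
sites, which Lemma \ref{walks} excludes. On the other hand, the orbit of $x$ lies
between the orbits of $(0,j)$ and $(0,j+2)$ for some even $j$. When the walks
issued from these two sites meet, the two orbits are in the same interval $I$. So
is the orbit of $x$, and $f_n(x)=1$ at that time.
\end{proof}

None of the $f_n$ increases along the orbits. A convex combination of all of them,
with weights that move with time, increases strictly.

\begin{pr}\label{lyap}
Let $\gamma(s)=\pi^{-1/2}e^{-s^2}$, $\rho(s)=\int_s^{s+1}\gamma$ and
$$f(x)=\sum_{n\in\Z}\rho(t-n)f_n(x).$$
The function $f$ is bounded with all its derivatives. There is a deterministic
constant $C_1$ such that almost surely, at every point,
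$$X\cdot Df>0\qquad\text{and}\qquad|Df|^2\leqslant C_1\,X\cdot Df .$$
\end{pr}

\begin{proof}
The Gaussian decay of $\rho$ and of its derivatives compensates the exponential
growth of the derivatives of $f_n$. This proves the first claim.

Fix $x$ and put $s=t-n_*(x)$. Using $X\cdot Df_n=0$, a summation by parts and
Lemma \ref{jump}, we find
\begin{align*}
X\cdot Df&=\sum_n\rho'(t-n)f_n=\sum_n\gamma(t-n)(f_{n+1}-f_n)\\
&=\gamma(s+1)f_{n_*}+\gamma(s)(1-f_{n_*}).
\end{align*}
Therefore $C^{-1}e^{-s^2-2|s|}\leqslant X\cdot Df\leqslant Ce^{-s^2+2|s|}$. For
$n\neq n_*$ the function $f_n$ has an extremum at $x$, so $Df_n(x)=0$. It follows
that
$$|Df|\leqslant X\cdot Df+\rho(s)|Df_{n_*}|\leqslant Ce^{-s^2+C|s|},$$
with a larger constant $C$. The square of the right hand side is bounded by a
constant multiple of $e^{-s^2-2|s|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The construction of $(X,f)$ commutes with the translations by $\mathbb L$. We
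translate it by an independent vector, uniformly distributed in $\R^2/\mathbb L$.
This gives a stationary pair, and the action of $\R^2$ is ergodic because the
action of $\mathbb L$ on the signs is. If $d>2$, we let $X$ and $f$ be independent
of the remaining coordinates, and we complete $X$ by zeros.

For $H=|p|^2+X\cdot p$, the function $0$ solves $H(x,Du)=0$. So $c(0)=0$ by
Theorem \ref{general}, and $0$ is a corrector. As $H(x,-e_1/2)=-1/4$, we have
$c(-e_1/2)\leqslant-1/4$. This proves (1). For (2), take $w=-\e f$ with
$\e=1/(2C_1)$. Proposition \ref{lyap} gives
$$H(x,Dw)=\e^2|Df|^2-\e X\cdot Df\leqslant-\tfrac\e2\,X\cdot Df<0 .$$

Finally, let $V=|Df|^2$, which is everywhere positive. Both $f$ and $-f$ solve
$|Du|^2-V=0$. Hence the critical value of $|p|^2-V$ is $0$, and these two
functions are correctors. The function $0$ is an everywhere strict critical
sub-solution, so the Aubry set is empty.
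\end{proof}

\appendix
\section{Appendix: Existence of discounted solutions}

This appendix adapts standard arguments to our hypotheses. We use Perron's method
and the theorem on sums as they are stated in \cite{CIL}. The Lipschitz estimate
follows the method of \cite{CLP} and \cite{AT2}. Matrices $\sigma$ are measured in
the Frobenius norm.

\begin{proof}[Proof of Lemma \ref{touch}]
On a small closed neighborhood of $(x_0,x_0)$, maximize
$$u(x)-v(y)-\frac{|x-y|^2}{2\e}-|x-x_0|^4 .$$
The maximum points $(x,y)$ tend to $(x_0,x_0)$ as $\e\to0$, and $p=(x-y)/\e$ stays
bounded because $v$ is Lipschitz. The theorem on sums gives matrices $M,N$ with
\begin{gather*}
-\tr(A(x)M)+H(x,p)\leqslant a(x)+o(1),\qquad-\tr(A(y)N)+H(y,p)\geqslant b(y),\\
\tr(A(x)M)-\tr(A(y)N)\leqslant\frac3\e|\sigma(x)-\sigma(y)|^2=O(\e).
\end{gather*}
We subtract the first two inequalities and use the continuity of $H$ on compact
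sets.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
We begin with comparison. Let $u$ be a bounded Lipschitz sub-solution and $v$ a
bounded $L$-Lipschitz super-solution. At a maximum point $x$ of
$u-v-\e\br{\cdot}$, Lemma \ref{touch} gives
$G(u(x))-G(v(x))\leqslant\varpi_L(\e)$. Hence
$u-v\leqslant\e\br{\cdot}+\varpi_L(\e)/\kappa$ everywhere, and $u\leqslant v$.
This implies uniqueness, and therefore stationarity.

Define constants $s_\pm$ by $G(s_\pm)=c\pm C_0$. They are respectively a
super-solution and a sub-solution. If $\sigma=0$, any sub-solution between $s_-$
and $s_+$ satisfies $H(x,Du)\leqslant C_0$. By coercivity it is $K$-Lipschitz,
with $K$ depending only on $H$. Perron's method then gives the solution.

In the other case of condition \ref{h2}, let $K$ be large, and replace $H(x,p)$ by
$H(x,\pi(p))$, where $\pi$ is the projection on $B_{K+1}$. The new Hamiltonian is
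bounded, uniformly continuous in $p$ and Lipschitz in $x$. The standard theory
(\cite{CIL}) gives a uniformly continuous solution $u$ with
$s_-\leqslant u\leqslant s_+$. We show that $u$ is $K$-Lipschitz, so that it also
solves the original equation. Put $E=G(u)-c$, which satisfies
$|E|\leqslant C_0$.

If $u$ is not $K$-Lipschitz, then for small $\e$ the function
$$u(x)-u(y)-K|x-y|-\e\br{x}$$
has a maximum which is bounded below by a positive constant. Let $(x,y)$ be a
maximum point, $r=|x-y|$ and $p=K(x-y)/r$. As $u$ is bounded and uniformly
continuous, $r$ stays in a compact subset of $(0,+\infty)$ when $\e\to0$. We also
have $E(x)\geqslant E(y)$. The theorem on sums gives $M,N$ such that
\begin{gather*}
E(x)+H(x,p)\leqslant\tr(A(x)M)+o(1),\qquad E(y)+H(y,p)\geqslant\tr(A(y)N),\\
\begin{pmatrix}M&0\\0&-N\end{pmatrix}\leqslant\frac{2K}{r}
\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{gather*}
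Let $s=1+\Lambda^2r$. Testing the matrix inequality on the columns of
$s\sigma(x)$ and $\sigma(y)$, we obtain
$$s^2\tr(A(x)M)-\tr(A(y)N)\leqslant\frac{2K}{r}|s\sigma(x)-\sigma(y)|^2
\leqslant2K\Lambda^2(1+\Lambda^2)^2r .$$
On the other hand $s^2-1\geqslant2\Lambda^2r$. When
$K^m\geqslant\Lambda(\Lambda+C_0)$, condition \ref{h2} therefore gives
\begin{multline*}
s^2\big(E(x)+H(x,p)\big)-\big(E(y)+H(y,p)\big)\\
\geqslant2\Lambda^2r\big(\Lambda^{-1}K^m-\Lambda-C_0\big)-\Lambda(1+K^m)r .
\end{multline*}
Combining these inequalities, dividing by $r$ and letting $\e\to0$, we find
$$\Lambda K^m\leqslant2K\Lambda^2(1+\Lambda^2)^2+2\Lambda^2(\Lambda+C_0)+\Lambda .$$
Since $m>1$, this fails once $K$ is large in terms of $\Lambda$, $m$ and $C_0$
only.

Measurability remains to be checked. By Ascoli's theorem, stability and
uniqueness, the solution depends continuously on the coefficients
$(\sigma,H)(\cdot,\om)$ for the topology of locally uniform convergence. These
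coefficients are measurable in $\om$, hence so is the solution.
\end{proof}

\end{document}
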